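\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\e}{\mathbf{e}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\title[The singular McKay correspondence for surfaces]{An elementary proof of the singular McKay correspondence for normal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of Waelder's McKay correspondence for the equivariant elliptic genus and the $E$-function of a normal surface without strictly log-canonical singularities. It uses neither the log-terminal correspondence nor a rigidity theorem. Both formulas come from inclusion--exclusion for a subdivided plane cone, applied to the cones for the $E$-function and to their duals for the elliptic genus.
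\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act on a variety $X$. The McKay correspondence compares invariants built from the fixed loci of $G$ on a resolution of $X$ with invariants built from a resolution of $X/G$. In the log-terminal case it is due to Batyrev \cite{Bat} for the $E$-function, to Borisov and Libgober \cite{BL} for the elliptic genus, and to Waelder \cite{WLocal} for the torus-equivariant elliptic genus. Han and Liu \cite{HL} have recently extended the elliptic formula to quotients of compact complex manifolds, again with log-terminal coefficients.

For worse singularities the defining formulas can have poles. Building on work of Veys \cite{Veys}, Waelder \cite{W} defined the invariants as limits for every normal surface without strictly log-canonical singularities, and proved the correspondence for them. His proof rests on the whole log-terminal theory. It uses the change of variables formulas for both invariants, and the proof in \cite{BL,WLocal} of the push-forward formula for toroidal morphisms. To control the limits it combines the equivariant correspondence with a rigidity theorem on an auxiliary compact toric surface.

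The purpose of this paper is to prove Waelder's theorem, including the fact that its two sides are well defined, without these results. Two observations make this possible. First, once the theta quotients are expanded in Kronecker's Fourier series, the sum over commuting pairs $(g,h)$ is easy to perform: the sum over $h$ enlarges a lattice, and the sum over $g$ shrinks its dual. What remains is inclusion--exclusion for plane cones. Second, the residue at each pole is a sum of pairs of terms, which cancel because the theta function is odd. Apart from standard surface theory and the localization formula \cite{AB}, we quote only Veys' description of resolution graphs, which involves neither the group nor the invariants.

Several ingredients are borrowed. Covering a log resolution of $X/G$ and pulling back its logarithmic tangent bundle is the strategy of \cite{BL}. Our identity (\ref{theta2}) is essentially the two-dimensional case of \cite[Lemma 8.1]{BL}; see \cite{MW} for its special cases and for the link between blow-ups and Fay's identity. The lattice point count for the $E$-function goes back to \cite{Bat}, and the argument with dual cones is the standard one for Brion's formula \cite{Brion}. Series of Kronecker's type were applied to toric elliptic genera in \cite{BLToric}, and Molien series were related to the limit $\tau\to i\infty$ of the correspondence in \cite{DW}. For trivial $G$, the cancellation of the pole of the $E$-function is due to Veys, and a residue of the elliptic genus is identified with the genus of a curve in \cite{WSurf}.

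\section{Preliminaries}

Throughout, $X$ is a normal complex algebraic surface, $G$ is a finite group acting faithfully on $X$, and $T$ is a compact torus, possibly trivial, whose action commutes with that of $G$. All resolutions are equivariant. When discussing elliptic genera we assume that $X^T$ is compact, and integrals over non-compact spaces are defined by localization. The arguments for the elliptic genus apply equally to compact analytic surfaces.

\subsection{Log discrepancies}
Let $Y$ be a smooth surface and $D=\sum D_i$ a reduced divisor with simple normal crossings. We call the singular points of $D$ \emph{nodes}. Our invariants depend on a further divisor $\alpha=\sum\alpha_iD_i$, whose coefficients we call \emph{log discrepancies}. A curve not contained in $D$ is given log discrepancy $1$. If $G$ acts on $(Y,D,\alpha)$, we say that $Y$ is \emph{$G$-normal} if the stabilizer of each node preserves both branches.

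Suppose a compact abelian group fixes a point $p$ and preserves each branch of $D$ at $p$. By averaging we find \emph{adapted coordinates} at $p$, in which the group acts diagonally and $D$ lies in the union of the axes. We then write $\alpha_1,\alpha_2$ for the log discrepancies of the axes, and $\lambda_1,\lambda_2$ for the additive characters by which the group acts on their normal lines. When $p$ is blown up, the new curve is added to $D$ with log discrepancy $\alpha_1+\alpha_2$.

A \emph{log resolution} of a normal surface $S$ with a $\Q$-divisor $\Delta$ is a resolution $\pi:Y\to S$, together with a divisor $D$ as above which contains the exceptional curves and the proper transform of $\Delta$. Its log discrepancies are defined by
$$K_Y+D-\alpha=\pi^*(K_S-\Delta),$$
where $\pi^*$ is Mumford's numerical pull-back. Thus the coefficient $a_i$ of \cite{W} is $\alpha_i-1$. A singular point of $X$ is \emph{strictly log-canonical} if, for $\Delta=0$, the smallest log discrepancy above it is $0$. From now on we assume that $X$ has no such points.

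\subsection{Stringy invariants}
Let $Y$ be $G$-normal with all $\alpha_i\neq0$. Put $w=uv$, which we may take in $(0,1)$. For $\lambda\in\Q/\Z$, represented in $[0,1)$, set
\begin{equation}\label{eta}
\eta_\lambda(a)=\frac{(w-1)w^{\lambda a}}{w^a-1}
=(1-w)\sum_{n\in\lambda+\Z,\ n\geq0}w^{na},
\end{equation}
the series being valid for $a>0$. The group $G$ acts on the set $IY=\{(g,p):gp=p\}$, by conjugation on the first factor. Batyrev's orbifold $E$-function is
\begin{equation}\label{Edef}
E_{orb}(Y,\alpha,G)=\int_{IY/G}\eta_{\lambda_1(g)}(\alpha_1)\,\eta_{\lambda_2(g)}(\alpha_2)\,dE .
\end{equation}
Here the integrand is computed in coordinates adapted to $g$ at $p$. It takes finitely many values, and the integral is the sum of these values, each multiplied by the Hodge--Deligne polynomial $E(\,\cdot\,;u,v)$ of the set where it is taken. The exponent $\lambda_1\alpha_1+\lambda_2\alpha_2$ is the usual fermionic shift. For trivial $G$ we obtain $E_{str}(Y,\alpha)$.

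\subsection{Elliptic genera}
Write $\e(s)=e^{2\pi is}$ and $q=\e(\tau)$, and let $\vartheta(s)=\vartheta(s,\tau)$ be the odd Jacobi theta function. Put
$$F(x,s)=\frac{\vartheta'(0)\,\vartheta(\frac{x}{2\pi i}-s)}{2\pi i\,\vartheta(\frac{x}{2\pi i})\,\vartheta(-s)} .$$
Given commuting elements $g,h$ and a character $\lambda:\langle g,h\rangle\to\Q/\Z$, put
$$F_\lambda(x,s)=\e(\lambda(h)s)\,F\big(x+2\pi i(\lambda(g)-\tau\lambda(h)),s\big).$$
This does not depend on the lifts of $\lambda(g),\lambda(h)$ to $\Q$. A character of a larger group is always understood to be restricted to $\langle g,h\rangle$. Near $x=0$ we have
\begin{equation}\label{f}
F_0(x,s)=\frac1x+f_0(x,s),\qquad F_\lambda(x,s)=f_\lambda(x,s)\quad(\lambda\neq0),
\end{equation}
where the $f_\lambda$ are power series in $x$. At $s=0$ every $F_\lambda$ has a simple pole with residue $-1/2\pi i$. Since $\vartheta$ is odd,
\begin{equation}\label{odd}
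F_{-\lambda}(-x,-s)=-F_\lambda(x,s).
\end{equation}
For $0<\operatorname{Im}s<\operatorname{Im}\tau$ we have Kronecker's absolutely convergent series \cite{Weil}
\begin{equation}\label{kron}
F_\lambda(x,s)=\sum_{n\in\lambda(h)+\Z}\frac{\e(ns)}{1-\e(-\lambda(g))\,q^ne^{-x}} .
\end{equation}
Indeed, for $\lambda=0$ both sides have the same poles and residues in $x$, have period $2\pi i$, and are multiplied by $\e(s)$ under $x\mapsto x+2\pi i\tau$. Their difference is a holomorphic section of a non-trivial line bundle of degree zero, so it vanishes. The general case follows by substitution.

Fix $z\notin\Q+\Q\tau$, and let $V$ be a component of the fixed locus $Y^{g,h}$. For an equivariant bundle $\mathcal V$ on $V$, define the multiplicative class $\Psi(\mathcal V)$ as follows: a $T$-equivariant Chern root $x$ of the eigenbundle with character $\lambda$ contributes the factor $xF(x,z)$ if $\lambda=0$, and $F_\lambda(x,z)$ otherwise. Let $\chi_i$ be the character on the normal line of $D_i$ if $V\subset D_i$, in which case $\chi_i\ne0$, and put $\chi_i=0$ otherwise. The equivariant orbifold elliptic genus is
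\begin{equation}\label{Elldef}
Ell_{orb}(Y,\alpha,G)=\frac1{|G|}\sum_{gh=hg}\ \sum_{V\subset Y^{g,h}}\int_V\Psi(TY)\prod_i\frac{F_{\chi_i}(D_i,\alpha_iz)}{F_{\chi_i}(D_i,z)},
\end{equation}
where $D_i$ also denotes the equivariant class of $D_i$. This is the formula of \cite{BL,WLocal}, without the constant factor $(2\pi i\,\vartheta(-z)/\vartheta'(0))^2$. It is a series in the equivariant parameters $\vec t$, and limits are taken degree by degree. For trivial $G$ we obtain $Ell(Y,\alpha)$.

If $T$ has isolated fixed points, localization shows that the $(g,h)$-term of (\ref{Elldef}) is
\begin{equation}\label{loc}
\sum_pF_{\lambda_1}(x_1,\alpha_1z)\,F_{\lambda_2}(x_2,\alpha_2z).
\end{equation}
Here $p$ runs over the points fixed by $g$, $h$ and $T$, and $x_1,x_2$ are the weights of $T$ at $p$.

We write $\I(Y,\alpha,G)$ for either of (\ref{Edef}) and (\ref{Elldef}). Neither changes when components with $\alpha_i=1$ are deleted from $D$.

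\subsection{Non-log-terminal singularities}
Let $\psi:X\to X/G$ be the quotient map, and define $\Delta_{X/G}$ by the ramification formula $K_X=\psi^*(K_{X/G}-\Delta_{X/G})$. A branch curve of index $r$ then has log discrepancy $1/r$. We consider log resolutions of $X$, with the action of $G$, and of $(X/G,\Delta_{X/G})$, with the action of the trivial group. A component $C$ with $\alpha_C=0$ will be called a \emph{zero curve}. It is exceptional, so $C^2<0$. The following notions are from \cite{W}.

\begin{defn}
A log resolution is \emph{admissible} if every zero curve is rational and contains at most two nodes. A \emph{null-perturbation} is an invariant $\Q$-divisor $\beta=\sum\beta_iD_i$ with $\beta_C\neq0$ and $\beta\cdot C=0$ for every zero curve $C$. For a $G$-normal admissible resolution one sets
\begin{equation}\label{limit}
\I(Y,\alpha,G)=\lim_{\varepsilon\to0}\I(Y,\alpha+\varepsilon\beta,G).
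\end{equation}
\end{defn}

The invariants $Ell_{orb}$ and $E_{orb}$ of $(X,G)$, and the invariants $Ell$ and $E_{str}$ of $(X/G,\Delta_{X/G})$, are defined by (\ref{limit}). We will prove that these definitions make sense.

\begin{rmk}
In defining an admissible pair, \cite{W} also asks that components with $\alpha_i=1$ have self-intersection at most $-2$. Ignoring the group actions, this can be arranged by blowing up general points of those components. Our proofs apply whether or not it holds.
\end{rmk}

\subsection{Outline}
Section \ref{admiss} constructs the resolutions, and Section \ref{toric} proves the lattice identities. In Section \ref{orb} we show that the limit (\ref{limit}) exists and that $\I$ is unchanged by blow-ups and by coverings. The correspondence, Theorem \ref{main}, follows.

\section{Admissible resolutions of normal surfaces}\label{admiss}

We begin with Jung's classical construction. Let $(Z,B,\gamma)$ be a log resolution of $(X/G,\Delta_{X/G})$, with log discrepancies $\gamma=\sum\gamma_iB_i$. Normalize the main component of $X\times_{X/G}Z$ and let $Y$ be the minimal resolution of the result. We call $\mu:Y\to Z$ the \emph{Jung covering} of $Z$, and put $D=\mu^{-1}(B)$. By purity of the branch locus, $\mu$ is an unramified $G$-covering over $Z\setminus B$. The local fundamental groups of $Z\setminus B$ are $\Z$ and $\Z^2$, which gives the following description near $B$ (see \cite[III.5]{BHPV} and \cite[2.2, 2.6]{Fulton}).

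Over a smooth point of $B$, the map is locally $(y_1,y_2)\mapsto(y_1^r,y_2)$.

Over a node of $B$, take coordinates adapted to $T$, and regard them as toric coordinates for the first quadrant $\sigma$ and the lattice $N=\Z^2$. There is a sublattice $N'\subset N$, with finite quotient $A=N/N'$, such that the preimage of a small neighborhood has $|G|/|A|$ components. Each is an open set in the smooth toric surface given by a subdivision of $\sigma$ along vectors
\begin{equation}\label{fan}
\nu_0=(r_1,0),\ \nu_1,\ \dots,\ \nu_k=(0,r_2),
\end{equation}
where each pair $\nu_{j-1},\nu_j$ is a basis of $N'$. The stabilizer of the component in $G$ is $A$, and both $A$ and $T$ act through the big torus. The vectors $\nu_j$ correspond to a chain of curves $C_0,\dots,C_k$ in $D$, with nodes $P_j=C_{j-1}\cap C_j$. The inner curves are rational and are contracted by $\mu$. Define linear forms $a_j,b_j$ by
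$$x=a_j(x)\,\nu_{j-1}+b_j(x)\,\nu_j .$$
Modulo $\Z$ these are the characters of $A$ on the normal lines of $C_{j-1}$ and $C_j$ at $P_j$. If $x=(x_1,x_2)$ are the weights of $T$ at the node of $B$, then $a_j(x),b_j(x)$ are its weights at $P_j$.

In particular $Y$ is $G$-normal. Since $\mu$ is locally monomial,
\begin{equation}\label{logT}
TY(-\log D)=\mu^*TZ(-\log B).
\end{equation}
Hence $K_Y+D=\mu^*(K_Z+B)$, and $Y$ is a log resolution of $X$ with $\alpha=\mu^*\gamma$. The log discrepancy of $C_j$ is $\gamma(\nu_j)$, where the pair $(\gamma_1,\gamma_2)$ at the node is viewed as a linear form on $N$.

The hypothesis on the singularities of $X$ enters through the next result.

\begin{thm}[{Veys \cite[2.10]{Veys}}]\label{veys}
On the minimal log resolution of a normal surface singularity which is not log-canonical, the exceptional curves with $\alpha_i\geq0$ form disjoint chains of smooth rational curves. Each chain meets the other exceptional curves in one point, which lies on its first curve, and the log discrepancies increase strictly along the chain.
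\end{thm}

So the minimal log resolution of $X$ is admissible, and its zero curves are disjoint.

\begin{lem}\label{poles}
On any log resolution of $X$ or of $(X/G,\Delta_{X/G})$ the zero curves are disjoint. Suppose the resolution is $G$-normal and admissible, and let $C$ be a zero curve with stabilizer $H$. Then $H$ is abelian, and $H\times T$ acts on $C$ by rotations about two points $p_1,p_2$ which include the nodes on $C$. The log discrepancies $\alpha_1,\alpha_2$ transverse to $C$ at these points satisfy $\alpha_1=-\alpha_2\neq0$.
\end{lem}

\begin{proof}
If the zero curves are disjoint, blowing up a point on one of them does not create a new one. So disjointness persists under all blow-ups, and holds on every log resolution of $X$. Two zero curves meeting on a resolution of the quotient would give a chain of zero curves on its Jung covering, which is therefore impossible.

The relation $(K_Y+D-\alpha)\cdot C=0$ and adjunction give $\sum(1-\alpha_j)=2$, the sum being over the branches crossing $C$. If there are two nodes, then $\alpha_1=-\alpha_2\neq0$, so they cannot be exchanged. Otherwise there is one node $p_1$, with $\alpha_1=-1$. The compact group $H\times T$ then has a fixed point $p_2$ in $C\setminus\{p_1\}\cong\C$, and there $\alpha_2=1$. Finally, $H$ acts faithfully on the tangent plane at $p_1$ and preserves a line, so it is abelian.
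\end{proof}

It follows that every admissible resolution has a null-perturbation with positive coefficients. Take $\beta_i=1$ if $\alpha_i\neq0$, and for a zero curve $C$ let $\beta_C$ be the number of nodes on $C$ divided by $-C^2$.

\begin{prop}\label{exist}
\begin{enumerate}
\item There is an admissible $G$-normal resolution $(Y_0,D_0)$ of $X$ which is dominated by every $G$-normal log resolution.
\item The pair $(X/G,\Delta_{X/G})$ has an admissible resolution.
\item The Jung covering of an admissible resolution is admissible.
\end{enumerate}
\end{prop}

\begin{proof}
(1) On the minimal log resolution, blow up the nodes whose branches are exchanged by their stabilizers. Every $G$-normal resolution must do this, and the result $Y_0$, with its exceptional divisor $D_0$, is $G$-normal. The two branches at such a node have equal log discrepancies, which are non-zero by disjointness. So no zero curve is touched or created.

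(2) Let $B_0\subset Y_0/G$ be the union of the image of $D_0$ and the branch curves, and let $Z$ be the minimal log resolution of $(Y_0/G,B_0)$. It is a log resolution of $(X/G,\Delta_{X/G})$. Its zero curves lie over the image of $D_0$, because those of its Jung covering lie over singular points of $X$.

The stabilizer of a point of $D_0$ preserves a tangent line, so it is abelian. In adapted coordinates both $D_0$ and the ramification curves lie in the axes. Thus $Z\to Y_0/G$ is toric over the image of this point, and each of its exceptional curves there is rational with at most two nodes.

Any other zero curve of $Z$ is the proper transform of $C/H\cong\Proj^1$, for a zero curve $C\subset Y_0$. The stabilizer of a point of $C\setminus\{p_1,p_2\}$ fixes three points of $C$, hence all of $C$. So $Y_0/G$ and $B_0$ are smooth at the image of this point, and nodes can occur only over $p_1$ and $p_2$.

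(3) A zero curve of the covering is either an inner curve of a chain, or covers a zero curve of $Z$ and is unramified away from its at most two nodes. In the second case it is rational, with one point over each node.
\end{proof}

\section{Lattice sums on toric surfaces}\label{toric}

We keep the notation of (\ref{fan}), for any sublattice $N'$ and any such subdivision. Below, $\gamma=(\gamma_1,\gamma_2)$ and $s=(s_1,s_2)$ are variable linear forms on $N$.

\begin{lem}\label{lattice}
Let $\lambda$ be a faithful character of a cyclic group $\Gamma$ of order $r$. The following identities of meromorphic functions hold:
\begin{equation}\label{one}
\sum_{g\in\Gamma}\eta_{\lambda(g)}(ra)=\eta_0(a),\qquad
\sum_{g,h\in\Gamma}F_\lambda(x_1,rs_1)=rF(rx_1,s_1),
\end{equation}
\begin{multline}\label{eta2}
\sum_{j=1}^k\sum_{g\in A}\eta_{a_j(g)}(\gamma(\nu_{j-1}))\,\eta_{b_j(g)}(\gamma(\nu_j))\\
+(w-1)\sum_{j=1}^{k-1}\ \sum_{g\in A,\ a_j(g)=0}\eta_{b_j(g)}(\gamma(\nu_j))
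=\eta_0(\gamma_1)\,\eta_0(\gamma_2),
\end{multline}
\begin{equation}\label{theta2}
\sum_{j=1}^k\sum_{g,h\in A}F_{a_j}\big(a_j(x),s(\nu_{j-1})\big)F_{b_j}\big(b_j(x),s(\nu_j)\big)
=|A|\,F(x_1,s_1)F(x_2,s_2).
\end{equation}
\end{lem}

\begin{proof}
By analytic continuation we may take $a,\gamma_1,\gamma_2$ positive and $\operatorname{Im}s_1,\operatorname{Im}s_2$ small and positive, so that (\ref{eta}) and (\ref{kron}) apply to every term. Then (\ref{one}) is immediate, using $\sum_{\zeta^r=1}(1-\zeta y)^{-1}=r(1-y^r)^{-1}$.

Let $\sigma_j$ be the cone spanned by $\nu_{j-1}$ and $\nu_j$. After division by $(1-w)^2$, the left side of (\ref{eta2}) is the sum of $w^{\gamma(n)}$ over the points of $N$ in the closed cones $\sigma_j$, minus the same sum over the inner rays. This counts each point of $\sigma\cap N$ once, which proves (\ref{eta2}).

For (\ref{theta2}), let $M$ be the dual lattice of $N$, and put
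$$S_j(\xi)=\frac1{|A|}\sum_{g\in A}\frac{1}{\big(1-\e(-a_j(g))e^{-a_j(\xi)}\big)\big(1-\e(-b_j(g))e^{-b_j(\xi)}\big)} .$$
If we expand the geometric series, the average over $g$ retains exactly the exponents in $M$. So $S_j$ is the rational function with expansion $\sum_{m\in\sigma_j^\vee\cap M}e^{-m(\xi)}$. For any $m$, the indices $j$ with $m(\nu_j)\geq0$ form an initial or a final segment of $\{0,\dots,k\}$. This gives the relation between indicator functions
$$[\sigma^\vee]=\sum_{j=1}^k[\sigma_j^\vee]-\sum_{j=1}^{k-1}[\{m:m(\nu_j)\geq0\}].$$
Pass to formal generating series, and multiply by $\prod(1-e^{-m(\xi)})$, the product being over the primitive vectors on the edges of the $\sigma_j^\vee$. This annihilates the series of the half-planes and clears the denominators of the others. Hence
$$\sum_{j=1}^kS_j(\xi)=\frac1{(1-e^{-\xi_1})(1-e^{-\xi_2})}.$$

Now insert (\ref{kron}) in the left side of (\ref{theta2}). For fixed $j$ and $h$, the two summation indices are the coordinates $a_j(n),b_j(n)$ of a point $n$ in the coset $h$ of $N'$. The sum over $h$ therefore yields a sum over all of $N$, and the left side equals
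$$|A|\sum_{n\in N}\e(s(n))\sum_{j=1}^kS_j(x-2\pi i\tau n)
=|A|\sum_{n\in\Z^2}\frac{\e(n_1s_1)}{1-q^{n_1}e^{-x_1}}\cdot\frac{\e(n_2s_2)}{1-q^{n_2}e^{-x_2}} .$$
By (\ref{kron}) this is the right side.
\end{proof}

Take $N'=N$ and subdivide along $(1,1)$. Translating $x_1,x_2$ as in the definition of $F_\lambda$, we obtain Fay's identity for any two characters $\lambda_1,\lambda_2$:
\begin{multline}\label{fay}
F_{\lambda_1}(x_1,s_1)F_{\lambda_2}(x_2,s_2)
=F_{\lambda_1-\lambda_2}(x_1-x_2,s_1)F_{\lambda_2}(x_2,s_1+s_2)\\
+F_{\lambda_1}(x_1,s_1+s_2)F_{\lambda_2-\lambda_1}(x_2-x_1,s_2).
\end{multline}

\section{Orbifold invariants and the correspondence}\label{orb}

\subsection{Existence of the limits}

\begin{prop}\label{lim}
On a $G$-normal admissible resolution, the limit \textup{(\ref{limit})} exists and does not depend on the null-perturbation.
\end{prop}

\begin{proof}
Regard the log discrepancies as variables near their actual values. For each zero curve $C$ use the notation of Lemma \ref{poles}, and let $\lambda$ be the character of $H$ on the tangent line of $C$ at $p_1$. We claim that
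\begin{equation}\label{polar}
\I=\sum_C\frac{R_C(\alpha_1,\alpha_2)}{\alpha_C}+(\text{a holomorphic function}),
\end{equation}
where $R_C$ is holomorphic and vanishes for $\alpha_1+\alpha_2=0$. If $p_2$ is not a node, then $\alpha_2$ is to be kept equal to $1$ in (\ref{polar}).

Granting this, write $R_C=(\alpha_1+\alpha_2)Q_C$. The condition $\beta\cdot C=0$ says that $\alpha_1+\alpha_2=-C^2\alpha_C$ along the perturbation. So the term of $C$ equals $-C^2Q_C(\alpha_1,\alpha_2)$, whose limit exists and does not involve $\beta$.

For the $E$-function, the poles come from the factors $\eta_\kappa(\alpha_C)$, whose residue $(w-1)/\log w$ is independent of $\kappa$. No term has two such factors, since the zero curves are disjoint. As $H$ is abelian, $R_C$ is a constant multiple of
$$\sum_{g\in H}\left(\frac{w^{\lambda(g)\alpha_1}}{w^{\alpha_1}-1}+\frac{w^{(1-\lambda(g))\alpha_2}}{w^{\alpha_2}-1}\right).$$
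The two fractions come from $p_1$ and $p_2$. When $\lambda(g)=0$, the second also includes the contribution $1$ of $(C\setminus\{p_1,p_2\})/H\cong\C^*$. Each summand vanishes for $\alpha_2=-\alpha_1$.

For the elliptic genus, the factor of $C$ in (\ref{Elldef}) has polar part
$$-\frac1{2\pi iz\,\alpha_C}\cdot\frac1{F_{\chi_C}(C,z)} .$$
If $V\subset C$, the last fraction cancels the factor of $\Psi(TY)$ normal to $C$. If $V\not\subset C$, it equals $C/\Psi(\OO(C))$, so it restricts the integral to $V\cap C$ and again cancels that factor. In both cases the factors of components disjoint from $C$, including the other zero curves, become $1$. Thus (\ref{polar}) holds, and $R_C$ is a constant multiple of the expression (\ref{Elldef}) for the curve $C$, the group $H$ and the points $p_1,p_2$. Localization for the circle of rotations of $C$ shows that this is a constant multiple of
$$\sum_{g,h\in H}\big(F_\lambda(x,\alpha_1z)+F_{-\lambda}(-x,\alpha_2z)\big),$$
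a power series in $x$ which is to be evaluated at the weight of $T$ on the tangent line of $C$ at $p_1$. By (\ref{odd}) it vanishes for $\alpha_2=-\alpha_1$.
\end{proof}

\subsection{Blow-ups and coverings}
In the next two propositions the log discrepancies are arbitrary non-zero numbers, of either sign.

\begin{prop}\label{blow}
Let $Y$ be $G$-normal, and let $(\widetilde Y,\widetilde\alpha)$ be its blow-up along the $G$-orbit of a $T$-fixed point. If all $\widetilde\alpha_i\ne0$, then $\I(\widetilde Y,\widetilde\alpha,G)=\I(Y,\alpha,G)$.
\end{prop}

\begin{proof}
Let $p$ be a point of the orbit and $L$ the curve above it. In $IY/G$, each conjugacy class $[g]$ of the stabilizer $G_p$ gives one point. The blow-up replaces this point by the quotient of $L^g$ by the centralizer of $g$ in $G_p$. Let $1>\lambda_1\geq\lambda_2\geq0$ be the weights of $g$ at $p$. If they are equal, the quotient is a $\Proj^1$, on which the nodes have distinct images. Otherwise it consists of two points, with weights $(\lambda_1-\lambda_2,\lambda_2)$ and $(\lambda_1,1+\lambda_2-\lambda_1)$, and log discrepancies $(\alpha_1,\alpha_1+\alpha_2)$ and $(\alpha_1+\alpha_2,\alpha_2)$. In both cases its contribution to (\ref{Edef}) is
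$$\frac{(w-1)^2\,w^{\lambda_1\alpha_1+\lambda_2\alpha_2}}{w^{\alpha_1+\alpha_2}-1}
\left(\frac1{w^{\alpha_1}-1}+\frac{w^{\alpha_2}}{w^{\alpha_2}-1}\right)
=\eta_{\lambda_1}(\alpha_1)\,\eta_{\lambda_2}(\alpha_2),$$
as required.

For the elliptic genus fix $(g,h)$. Compute the integrals with Chern--Weil forms, using invariant metrics on the bundles over $Y$ and $\widetilde Y$ which agree outside small balls around the centers. On $\OO(L)$ we take the trivial metric outside these balls. The change in the $(g,h)$-term is then a sum of contributions from the centers fixed by $g$ and $h$, each depending only on the data in its ball. By adapted coordinates, such a ball embeds equivariantly in $\Proj^2$, with the axes going to coordinate lines. So it suffices to treat the blow-up of $\Proj^2$ at a coordinate point. There we may replace $T$ by the full diagonal torus and specialize afterwards. By (\ref{loc}), the change is the difference of the two sides of (\ref{fay}), with $s_i=\alpha_iz$.
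\end{proof}

\begin{prop}\label{cover}
Let $\mu:Y\to Z$ be a Jung covering, and let $\gamma$ be any divisor supported on $B$ such that $\alpha=\mu^*\gamma$ has a non-zero coefficient on each component of $D$. Then $\I(Y,\alpha,G)=\I(Z,\gamma,\{1\})$.
\end{prop}

\begin{proof}
For the $E$-function we examine the map $IY/G\to Z$. It is an isomorphism over $Z\setminus B$. Let $B_i^o$ be a component of $B$ with the nodes removed, and $r$ its ramification index. Over $B_i^o$ there is one copy of $B_i^o$ for each normal weight in $\frac1r\Z/\Z$, and the first identity of (\ref{one}) applies. Over a node there is a point for each $P_j$ and each $g\in A$, and a copy of $\C^*$ for each inner curve $C_j$ and each $g$ with $a_j(g)=0$. Here (\ref{eta2}) applies. This proves the claim for the $E$-function.

For the elliptic genus we first obtain a similar sum over strata. Put $\Lambda=\Psi(TZ(-\log B))$. By (\ref{logT}) and the residue sequence,
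$$TY=\mu^*TZ(-\log B)+\sum_i(\OO(D_i)-\OO)$$
in equivariant $K$-theory. Over $V\subset Y^{g,h}$, the elements $g,h$ act trivially on the first summand. So, in the notation of (\ref{f}), the integrand of (\ref{Elldef}) is
$$\mu^*\Lambda\prod_{D_i\supset V}f_{\chi_i}(D_i,\alpha_iz)\prod_{D_i\not\supset V}\big(1+D_if_0(D_i,\alpha_iz)\big).$$
By the local description of $\mu$, each $V$ is $Y$, a component $C$ of $D$, or a node $P$. Multiplying out gives
\begin{equation}\label{strata}
|G|\,Ell_{orb}(Y,\alpha,G)=\int_Y\mu^*\Lambda+\sum_C\int_C\mu^*\Lambda\cdot\phi_C(C)+\sum_P\Lambda|_{\mu(P)}\,\phi_P .
\end{equation}
Here $G_C$ and $G_P$ denote pointwise stabilizers, $y_1,y_2$ the weights of $T$ at $P$, and
$$\phi_C(y)=\sum_{g,h\in G_C}f_{\chi_C}(y,\alpha_Cz),\qquad
\phi_P=\sum_{g,h\in G_P}f_{\lambda_1}(y_1,\alpha_1z)f_{\lambda_2}(y_2,\alpha_2z).$$
The same expansion holds on $Z$ with the trivial group. We show that (\ref{strata}) is $|G|$ times that expansion. For the first term this holds because $\deg\mu=|G|$.

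\emph{Curves.} The curves $C$ which map onto $B_i$, with ramification index $r$, have total degree $|G|/r$ over it. For them, (\ref{one}) gives $\phi_C(y)=rf_0(ry,\gamma_iz)$. If we replace $\phi_C(C)$ by $\phi_C(\mu^*B_i/r)$, their terms therefore add up to the required $|G|\int_{B_i}\Lambda f_0(B_i,\gamma_iz)$. On $C$, the class $\mu^*B_i/r-C$ is a linear combination of the classes of the nodes. Since the classes of distinct points have product zero, this replacement leaves one error term at each node of $C$.

\emph{Nodes.} Fix a node $p\in B_1\cap B_2$, with weights $x=(x_1,x_2)$, and one of the $|G|/|A|$ chains over it. Put $s_i=\gamma_iz$, and abbreviate $a_j(x)$, $b_j(x)$, $\phi_{C_j}$ to $a_j$, $b_j$, $\phi_j$. The terms belonging to this chain come from its nodes, its inner curves, and the errors at its two ends. All have the factor $\Lambda|_p$, which we omit. It remains to show that their sum is $|A|f_0(x_1,s_1)f_0(x_2,s_2)$. Each is given by a power series in $x_1,x_2$, which we may treat as independent variables.

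By localization, an inner curve $C_j$ contributes
$$\frac{\phi_j(b_j)}{a_j}+\frac{\phi_j(a_{j+1})}{b_{j+1}} .$$
On $C_0$, the classes $C_0$, $\mu^*B_1/r_1$ and $[P_1]$ restrict at $P_1$ to $a_1$, $x_1/r_1$ and $b_1$. A multiple of $[P_1]$ is integrated by restricting it to $P_1$ and cancelling the factor $b_1$. Also $b_1=r_1x_2/|A|$, because $\det(\nu_0,\nu_1)=|A|$. So the error at this end is
$$\frac{\phi_0(a_1)-\phi_0(x_1/r_1)}{b_1}=\frac{\phi_0(a_1)}{b_1}-|A|\frac{f_0(x_1,s_1)}{x_2},$$
and the error at the other end is symmetric. The total is
\begin{equation}\label{total}
\sum_{j=1}^k\left(\phi_{P_j}+\frac{\phi_{j-1}(a_j)}{b_j}+\frac{\phi_j(b_j)}{a_j}\right)
-|A|\left(\frac{f_0(x_1,s_1)}{x_2}+\frac{f_0(x_2,s_2)}{x_1}\right).
\end{equation}
The pointwise stabilizers of $C_{j-1}$ and $C_j$ are the kernels of the characters $b_j$ and $a_j$ of $A$, and these kernels meet trivially. Hence, by (\ref{f}), the $j$-th summand of (\ref{total}) is the $j$-th summand of (\ref{theta2}) minus $1/(a_jb_j)$. The part of (\ref{theta2}) of degree $-2$ in $x$ reads $\sum_j1/(a_jb_j)=|A|/(x_1x_2)$. So (\ref{total}) equals
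$$|A|\left(F(x_1,s_1)F(x_2,s_2)-\frac1{x_1x_2}-\frac{f_0(x_1,s_1)}{x_2}-\frac{f_0(x_2,s_2)}{x_1}\right),$$
which is $|A|f_0(x_1,s_1)f_0(x_2,s_2)$.
\end{proof}

\subsection{The singular McKay correspondence}

\begin{thm}[Waelder \cite{W}]\label{main}
Let $X$ be a normal surface without strictly log-canonical singularities, with commuting actions of a finite group $G$ and a compact torus $T$ as in Section 2. The invariants of $(X,G)$ and of $(X/G,\Delta_{X/G})$ defined by \textup{(\ref{limit})} exist, and depend neither on the admissible resolution nor on the null-perturbation. They satisfy
\begin{align*}
Ell_{orb}(X,G;\vec t,z,\tau)&=Ell(X/G,\Delta_{X/G};\vec t,z,\tau),\\
E_{orb}(X,G;u,v)&=E_{str}(X/G,\Delta_{X/G};u,v).
\end{align*}
\end{thm}

\begin{proof}
Admissible resolutions exist by Proposition \ref{exist}. By Proposition \ref{lim}, on each of them the limit exists and can be computed with any null-perturbation.

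Let $(Y,\alpha)$ be a $G$-normal admissible resolution of $X$. The morphism $\pi$ from $Y$ to the minimal one $(Y_0,\alpha^0)$ is a composition of blow-ups of $G$-orbits of $T$-fixed points. Choose a null-perturbation $\beta$ on $Y_0$ with positive coefficients. A zero curve $C\subset Y$ lies over $D_0$, so it has a positive coefficient in $\pi^*\beta$. Moreover $\pi^*\beta\cdot C=\beta\cdot\pi_*C=0$, since $C$ is either contracted or mapped onto a zero curve. Thus $\pi^*\beta$ is a null-perturbation. For small $\varepsilon\neq0$, no perturbed log discrepancy vanishes on $Y$, and hence none vanishes on the intermediate surfaces. Proposition \ref{blow} gives
$$\I(Y,\alpha+\varepsilon\pi^*\beta,G)=\I(Y_0,\alpha^0+\varepsilon\beta,G).$$
Letting $\varepsilon\to0$, we see that the invariants of $(X,G)$ do not depend on $Y$.

Now let $(Z,\gamma)$ be any admissible resolution of $(X/G,\Delta_{X/G})$. Its Jung covering $\mu:Y\to Z$ is a $G$-normal admissible resolution of $X$, by Proposition \ref{exist}. Choose a null-perturbation $\beta$ on $Z$ with positive coefficients. For the same reasons as above, $\mu^*\beta$ is a null-perturbation. Proposition \ref{cover} gives
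$$\I(Z,\gamma+\varepsilon\beta,\{1\})=\I(Y,\mu^*\gamma+\varepsilon\mu^*\beta,G).$$
As $\varepsilon\to0$ the right side tends to the invariant of $(X,G)$. So the limit of the left side is independent of $Z$, and both formulas follow.
\end{proof}

\end{document}
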